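\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Range}{\mathrm{Range}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\LPN}{\mathsf{LPN}}
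\newcommand{\TT}{\mathsf{TT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P}/\poly}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Super-Bits from the Demi-Hardness of LPN\\ and of Goldreich's Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generator $G$ is a \emph{demi-bits generator} if no small nondeterministic circuit accepts many strings while rejecting all of $\Range(G)$. It is a \emph{super-bits generator} if no such circuit accepts a uniform string noticeably more often than a random output of $G$. Super-bits can be stretched, yield one-way functions, and rule out $\NP$-natural proofs. Rudich (RANDOM'97) asked whether demi-bits, the assumption behind recent hardness results for Range Avoidance, already imply super-bits and the $\NP$-natural proofs barrier.

We answer both questions affirmatively for two standard families of candidates, as long as the public parameter is not too atypical.
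\begin{itemize}
\item Suppose that no small nondeterministic circuit can certify that a random $y$ is at relative distance more than $\mu$ from the column span of $A\in\F_2^{M\times n}$, where $M\ge Cn^3$. If this holds for even a $2^{-M/(Cn)}$ fraction of matrices $A$, or for one nearly incompressible $A$, then super-bits exist.
\item The same conclusion follows from the demi-hardness of Goldreich's generator with $M\ge 4n^2$ outputs on a $2^{-M/(4n)}$ fraction of hypergraphs, for any predicate.
\item Security is preserved up to a polynomial. Hence the subexponential version of either assumption implies Rudich's conjecture that there are no $\NP$-natural proofs against $\Ppoly$.
\end{itemize}
On the way, we prove hardness amplification for super-bits: they exist whenever nondeterministic circuits cannot separate the uniform distribution from some samplable distribution of small support with inverse-polynomial error. Rudich's questions for \emph{arbitrary} demi-bits are not settled here.
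\end{abstract}

\section{Introduction}

Fix a function $G:\bits^n\to\bits^N$ with $N>n$. A nondeterministic adversary can always certify that a string \emph{is} an output of $G$, by guessing the seed. The interesting task is to certify that a string is \emph{not} an output. Rudich~\cite{Rud97} gave two ways to formalize the hardness of this task. For \emph{demi-bits}, the adversary has to accept many strings and may never accept an output of $G$. For \emph{super-bits}, the adversary may make mistakes, and wins if it accepts a uniform string noticeably more often than $G(x)$ for a uniform $x$.

The first notion says only that some tautologies are hard for every proof system. It has become the working assumption for the hardness of Range Avoidance and for the existence of proof complexity generators~\cite{CL24,Ila25,RWZ26,Kra26,LRZ26}. Two concrete candidates recur in this line of work.

\begin{mdframed}\small
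\begin{example}[Noisy linear equations]\label{ex:lpn}
For $A\in\F_2^{M\times n}$ and $\mu\in(0,1/2)$, let
\[
R(A,\mu):=\{Ax+e:\ x\in\F_2^n,\ e\in\F_2^M \text{ has weight at most }\mu M\}.
\]
The \emph{demi-hardness of LPN} (Learning Parity with Noise~\cite{BFKL93}) asserts that random strings cannot be certified to lie outside $R(A,\mu)$. Li, Ren, and Zhong~\cite[Section~6]{LRZ26} use assumptions of this form to prove hardness of the Remote Point problem and of finding average-case hard partial truth tables.
\end{example}
\end{mdframed}

\begin{mdframed}\small
\begin{example}[Goldreich's generator]\label{ex:gold}
Fix a predicate $P:\bits^k\to\bits$. A \emph{hypergraph} is a list $\Gamma\in([n]^k)^M$. Goldreich's generator~\cite{Gol11} $G_\Gamma:\bits^n\to\bits^M$ outputs $P(x_{i_1},\dots,x_{i_k})$ for each entry $(i_1,\dots,i_k)$ of $\Gamma$. Its demi-hardness implies hardness of Range Avoidance for constant-degree polynomials~\cite{RWZ26}, and even for $\mathsf{NC}^0$ circuits~\cite{LRZ26}.
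\end{example}
\end{mdframed}

\subsection{Are Demi-Bits Enough?}

A central candidate of a different kind is the \emph{truth table generator} $\TT_{\nu,s}$, which maps a size-$s$ circuit on $\nu$ inputs to its $2^\nu$-bit truth table. Breaking $\TT$ as a demi-bits generator amounts to giving an $\NP$-natural proof of a circuit lower bound~\cite{RR97,Rud97}. \emph{Rudich's conjecture} says that this is impossible for some $s=\poly(\nu)$. It is a starting point of~\cite{PS19,Ila25}, and of the discussion of largeness in~\cite[Section~1.5]{LRZ26}.

Rudich derived his conjecture from subexponentially secure super-bits, which support hybrid arguments. He asked whether a demi-bit implies a super-bit, whether it yields a demi-hard function generator, and whether it rules out $\NP$-natural proofs (Open Problems 1, 3, and 4 of~\cite{Rud97}; see~\cite{TZ24}). Tzameret and Zhang~\cite{TZ24} stretched one demi-bit to $n+n^{1-\eps}$ output bits, which is far from the stretch of $\TT$. The works~\cite{Ila25,RWZ26,LRZ26} turn demi-bits into proof complexity generators. These strengthen the quantifier over the target string, but give no control over the behavior of an adversary on \emph{random seeds}. To our knowledge, no implication from the demi-hardness of Examples~\ref{ex:lpn} and~\ref{ex:gold} to super-bits or to Rudich's conjecture was known.

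The difficulty is that demi-hardness promises only that each adversary errs on \emph{one} output. For LPN, the secret and the noise of this output may be chosen after seeing both $A$ and the adversary. A super-bits generator has to sample hard outputs by itself.

\subsection{Our Results}

We call a set $R\subseteq\bits^M$ \emph{$S$-demi-hard} if every size-$S$ nondeterministic circuit that accepts at least half of $\bits^M$ accepts a member of $R$.

\subsubsection{Super-Bits from Demi-Hardness}

\begin{theorem}[Main]\label{thm:main}
For every $\mu\in(0,1/2)$ there is a constant $C$ such that the following holds for all $n\ge C$, $M\ge Cn^3$, and $S$. Suppose that $R(A,\mu)$ is $S$-demi-hard for more than a $2^{-M/(Cn)}$ fraction of $A\in\F_2^{M\times n}$. Then there is a generator of size $n^C$ with super-hardness at least $\min\{2^n,\,S^{1/C}/M\}$.
\end{theorem}

The hypothesis is weaker than hardness for a random matrix. For instance, it follows from the random-matrix assumption of~\cite[Section~6.2.1]{LRZ26} with uniform rows, constant noise, and at least $Cn^3$ samples. It also follows from hardness for a single matrix of nearly maximal Kolmogorov complexity (Corollary~\ref{cor:single}).

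\begin{proof}[Proof Idea]
If the conclusion fails, then by Theorem~\ref{thm:amp-informal} below there is a circuit $D$ that breaks LPN with a random secret and random noise on $m=O(n)$ samples. We run $D$ on random $m$-subsets of the $M$ rows. The noise vector carries at most $M$ bits about $A$. An entropy argument then shows that, within a small subset, it looks as if it came from a noise rule fixed before $A$ was drawn. A random projection turns any such rule into independent noise. So $D$ recognizes \emph{every} member of $R(A,\mu)$, for almost every $A$.
\end{proof}

\begin{theorem}\label{thm:gold}
For every predicate $P:\bits^k\to\bits$ there is a constant $C$ such that the following holds for all powers of two $n\ge C$, all $M\ge4n^2$, and all $S$. Suppose that $\Range(G_\Gamma)$ is $S$-demi-hard for more than a $2^{-M/(4n)}$ fraction of $\Gamma\in([n]^k)^M$. Then there is a generator of size $n^C$ with super-hardness at least $\min\{2^n,\,S^{1/C}/M\}$.
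\end{theorem}

\paragraph{The natural proofs barrier.} For polynomial $M$ and $S=2^{n^{\Omega(1)}}$, either hypothesis implies Rudich's conjecture (Corollary~\ref{cor:rudich}). Thus an $\NP$-natural proof against $\Ppoly$ would give short refutations of random noisy linear systems, for all but an exponentially small fraction of matrices. Combined with~\cite{LRZ26}, the same hypotheses show that circuit lower bounds are hard to prove for \emph{every} partial function on a random domain (Corollary~\ref{cor:partial}).

\paragraph{LPN itself.} With arbitrarily many polynomial samples, no change of generator is needed. The demi-hardness of LPN on typical matrices is then \emph{equivalent} to its super-hardness (Theorem~\ref{thm:equiv}). In particular, it implies the usual cryptographic LPN assumption at a constant noise rate.

\subsubsection{Abstraction: Robust Demi-Bits}

Both theorems go through the following general statement. It says that a demi-bits generator yields super-bits as soon as it tolerates a small amount of unsoundness in the adversary.

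\begin{theorem}[Informal; see Theorem~\ref{thm:amp}]\label{thm:amp-informal}
Let $Y$ be a samplable distribution on $\bits^N$ whose support has density at most $\delta^2/8$, where $\delta\ge1/\poly(N)$. Suppose that no small nondeterministic circuit accepts a $1-\delta$ fraction of $\bits^N$ while accepting $Y$ with probability at most $\delta$. Then super-bits exist.
\end{theorem}

\paragraph{Sources of the techniques.} Theorem~\ref{thm:amp-informal} adapts the hardcore lemma of Impagliazzo~\cite{Imp95}, in the indistinguishability form of Maurer and Tessaro~\cite{MT10}, and the extraction step of~\cite{HILL99}. The point is that these arguments can be carried out without ever negating the adversary. The random projection is due to Feldman, Gopalan, Khot, and Ponnuswami~\cite{FGKP09}. Blanc and Valiant~\cite{BV25} proved that subsampling makes adaptive corruptions oblivious. Our Lemma~\ref{lem:oblivious} is a statement of this type that also allows an entropy deficit in the sample, and we prove it by correlation rounding~\cite{BRS11,RT12}.

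\subsection{Interlude: What Remains Open?}

Our theorems use the symmetry of the two families, and we do not answer Rudich's questions for an arbitrary demi-bit. Within these families, we need the hard parameters to have density $2^{-O(M/n)}$. So we do not cover the assumption that \emph{some} matrix is hard~\cite[Section~6.1]{LRZ26}, if that matrix is highly compressible. Nor do we cover the assumption that no single refuter is sound on \emph{all} matrices. Finally, the random projection needs dense rows, so our proof does not apply to sparse LPN or to random $k$-SAT~\cite{Fei02}.

\section{Preliminaries}

Logarithms are in base two, and $U_N$ is the uniform distribution on $\bits^N$. We write $H$ for Shannon entropy and $H_2$ for the binary entropy function. The product of $k$ independent copies of $X$ is $X^k$. Two distributions are \emph{$\eps$-close} if their statistical distance is at most $\eps$.

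\subsection{Demi-Bits and Super-Bits}

A nondeterministic circuit $D$ accepts $y$, written $D(y)=1$, if some witness makes it output $1$. Suppose we apply several nondeterministic circuits to efficiently computable functions of $y$ and accept if at least a given number of them accept. This is again a nondeterministic circuit, of polynomially related size. Conjunctions and thresholds of this kind are the only ways in which we combine adversaries.

A circuit \emph{breaks} $R\subseteq\bits^M$ if it accepts at least half of $\bits^M$ and rejects every member of $R$. Thus $R$ is $S$-demi-hard exactly when no size-$S$ nondeterministic circuit breaks it.

\begin{definition}[Super-Hardness]
Write $X\preceq_{s,\eps}Y$ if $\Pr[D(X)=1]\le\Pr[D(Y)=1]+\eps$ for every nondeterministic circuit $D$ of size at most $s$. A generator $G:\bits^\ell\to\bits^N$ with $N>\ell$ has \emph{super-hardness at least $s$} if $U_N\preceq_{s,1/s}G(U_\ell)$.
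\end{definition}

The relation $\preceq$ is not symmetric, but it supports hybrid arguments.

\begin{fact}\label{fact:hybrid}
\begin{enumerate}
\item If $X\preceq_{s,\eps}Y$ and $Y\preceq_{s,\eps'}Z$, then $X\preceq_{s,\eps+\eps'}Z$. If $X$ and $Y$ are $\eps$-close, then $X\preceq_{s,\eps}Y$ for all $s$.
\item If $X\preceq_{s+t,\eps}Y$ and $F$ is a randomized circuit of size $t$, then $F(X)\preceq_{s,\eps}F(Y)$.
\item If $X\preceq_{s,\eps}Y$, then $X^k\preceq_{s,k\eps}Y^k$.
\end{enumerate}
\end{fact}
\begin{proof}
The first item is immediate. For the second, hardwire the best coins of $F$. For the third, change one coordinate at a time and hardwire the best values of the others.
\end{proof}

\begin{definition}[Separation]
A circuit $D$ \emph{$\delta$-separates} $X$ from $Y$ if $\Pr[D(X)=1]\ge1-\delta$ and $\Pr[D(Y)=1]\le\delta$.
\end{definition}

Finally, $\LPN_{n,m,\eta}$ is the distribution of $(a_i,\ip{a_i}{x}+e_i)_{i\le m}$. Here $x,a_1,\dots,a_m\in\F_2^n$ are uniform, $e_i\sim\Ber(\eta)$, and all of these are independent.

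\subsection{Useful Results}

We use Pinsker's inequality in the form that $X$ and $Y$ are $\sqrt{\KL(X\|Y)}$-close. We also use the following consequence of the leftover hash lemma~\cite{HILL99} and the bound on the smooth min-entropy of product distributions~\cite{HR11}.

\begin{fact}[Extraction from Independent Copies]\label{fact:extract}
There is a constant $C_0$ such that the following holds. Let $(W,V)$ be jointly distributed, where $W$ is a string of fixed length at most $t$. Let $\gamma\in(0,1)$, $\lambda\ge1$, and $k\ge C_0t^2\lambda/\gamma^2$. Let $L$ be an integer with $0\le L\le k(H(W\mid V)-\gamma)$, and let $h$ be a uniformly random $\F_2$-affine map with $L$ output bits. Then, for $k$ independent copies of $(W,V)$, the triple $(h,h(W^k),V^k)$ is $2^{-\lambda}/8$-close to $(h,U_L,V^k)$.
\end{fact}

\section{Hardness Amplification for Super-Bits}

\begin{theorem}\label{thm:amp}
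There is a constant $c$ such that the following holds. Let $\delta\in(0,1/2)$ and $\lambda\ge1$. Let $Y$ be a distribution on $\bits^N$ that is sampled by a circuit of size $t\ge N$ and satisfies
\[
|\Supp(Y)|\le \delta^2\,2^N/8.
\]
Then there is a generator $G$ of size $(t\lambda/\delta)^c$ such that for every $1\le s\le2^\lambda$, at least one of the following holds:
\begin{itemize}
\item $G$ has super-hardness at least $s$;
\item some nondeterministic circuit of size $(st\lambda/\delta)^c$ $\delta$-separates $U_N$ from $Y$.
\end{itemize}
\end{theorem}

\subsection{A One-Sided Hardcore Lemma}

We say that $X'$ is \emph{$\delta$-dense} in $X$ if $\delta\Pr[X'=y]\le\Pr[X=y]$ for all $y$.

\begin{lemma}\label{lem:hardcore}
Let $X,Y$ be distributions on $\bits^N$ and let $\eps,\delta\in(0,1)$. For every $s$, at least one of the following holds:
\begin{itemize}
\item there are $X'$ and $Y'$, $\delta$-dense in $X$ and $Y$ respectively, with $X'\preceq_{s,\eps}Y'$;
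\item some nondeterministic circuit of size $\poly(s,N,1/\eps)$ $\delta$-separates $X$ from $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that the first alternative fails. The dense pairs $(X',Y')$ form a compact convex set, and $\Pr[D(X')=1]-\Pr[D(Y')=1]$ is linear in the pair. By the minimax theorem there is a distribution over size-$s$ circuits $D$ such that $f(y):=\E_D[D(y)]$ satisfies $\E f(X')-\E f(Y')>\eps$ for every dense pair. By Hoeffding's inequality and a union bound over $y$, there are $O(N/\eps^2)$ such circuits whose average $\tilde f$ is within $\eps/4$ of $f$ everywhere. Hence
\[
\alpha:=\min_{X'}\E\tilde f(X')\ >\ \max_{Y'}\E\tilde f(Y').
\]

If $\Pr[\tilde f(X)<\alpha]\ge\delta$, then conditioning on this event gives a dense $X'$ with $\E\tilde f(X')<\alpha$, which is impossible. Likewise, if $\Pr[\tilde f(Y)\ge\alpha]\ge\delta$, then conditioning gives a dense $Y'$ with $\E\tilde f(Y')\ge\alpha$, which is impossible. So the test ``$\tilde f(y)\ge\alpha$'' $\delta$-separates $X$ from $Y$. It asks that at least a given number of the chosen circuits accept, so it is a nondeterministic circuit of the stated size.
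\end{proof}

\subsection{Proof of Theorem~\ref{thm:amp}}

\paragraph{The generator.} Write $Y=F(x)$, where $F$ is the sampler and $x$ is uniform on $\bits^\ell$ with $\ell\le t$. Let $\gamma:=\delta/4$ and $k:=\lceil C_0t^2\lambda/\gamma^2\rceil$, where we may assume $C_0\ge1$. Set
\[
L_1:=\lfloor k(H(Y)+\delta-\gamma)\rfloor,\qquad
L_2:=\max\{0,\lfloor k(\ell-H(Y)-\gamma)\rfloor\}.
\]
The seed consists of $x_1,\dots,x_k\in\bits^\ell$ and of two affine maps $h_1,h_2$ with $L_1$ and $L_2$ output bits. The output is
\[
\bigl(h_1,\ h_2,\ h_1(F(x_1),\dots,F(x_k)),\ h_2(x_1,\dots,x_k)\bigr).
\]
Since $L_1+L_2\ge k\ell+k\delta/2-2>k\ell$, this function $G$ stretches its seed. It has size $\poly(t\lambda/\delta)$ and does not depend on $s$.

\paragraph{An entropy gap.} Fix $s\le2^\lambda$. Put $\eps:=1/(4ks)$ and $s':=s+t'$, where $t'=\poly(t\lambda/\delta)$ bounds the size of the hashing circuits. Apply Lemma~\ref{lem:hardcore} to $U_N$ and $Y$ with parameters $s'$ and $\eps$. Its second alternative is the second alternative of the theorem. So assume that there are dense $X'$ and $Y'$ with $X'\preceq_{s',\eps}Y'$.

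Write $Y=\delta Y'+(1-\delta)Y''$ as a mixture, and define $Z:=\delta X'+(1-\delta)Y''$. Then $Z\preceq_{s',\eps}Y$. We have
\begin{align*}
H(Z)&\ge\delta H(X')+(1-\delta)H(Y''), & H(X')&\ge N-\log(1/\delta),\\
H(Y)&\le\delta H(Y')+(1-\delta)H(Y'')+H_2(\delta), & H(Y')&\le N-2\log(1/\delta)-3.
\end{align*}
The last bound holds because $\Supp(Y')\subseteq\Supp(Y)$. Since $H_2(\delta)\le\delta(\log(1/\delta)+2)$, it follows that $H(Z)\ge H(Y)+\delta$.

\paragraph{Security.} Consider the four distributions
\[
\text{uniform},\qquad (h_1,h_2,h_1(Z^k),U_{L_2}),\qquad (h_1,h_2,h_1(Y^k),U_{L_2}),\qquad G(\text{uniform}).
\]
The first two are $2^{-\lambda}/8$-close by Fact~\ref{fact:extract}, because $L_1\le k(H(Z)-\gamma)$. The second and third are related by $\preceq_{s,k\eps}$, by Fact~\ref{fact:hybrid}. The last two are equal if $L_2=0$. Otherwise they are $2^{-\lambda}/8$-close by Fact~\ref{fact:extract}, because $H(x\mid Y)=\ell-H(Y)$. The total error is at most $2^{-\lambda}/4+k\eps<1/s$, so $G$ has super-hardness at least $s$. \qed

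\section{Goldreich's Generator}

We begin with the simpler family. Here the worst-case choice is only the $n$-bit seed, and a union bound takes care of it.

\begin{proof}[Proof of Theorem~\ref{thm:gold}]
Let $m:=2n$ and $\delta:=1/(128(n+1))$. Define a distribution $Y^*$ as follows. Choose a uniform weight $w\in\{0,\dots,n\}$, a uniform $x\in\bits^n$ of weight $w$, and a uniform $\Gamma'\in([n]^k)^m$. Output $(\Gamma',G_{\Gamma'}(x))$. Since $n$ is a power of two, we may identify such pairs with the strings of length $N=mk\log n+m$.

Sampling $x$ to within statistical distance $\delta$ gives a distribution $Y$ that is $\delta$-close to $Y^*$ and has a sampler of size $\poly(n)$. Its support has size at most $2^{N-n}$, which is at most $\delta^22^N/8$ for large $n$. Let $G$ be the generator of Theorem~\ref{thm:amp} for $Y$, with $\lambda=n$.

Let $s:=\min\{2^n,S^{1/C}/M\}$. We may assume $s\ge1$. If $G$ does not have super-hardness at least $s$, we obtain a circuit $D$ of size $(sn)^{O(1)}$ that $\delta$-separates $U_N$ from $Y$. It accepts $Y^*$ with probability at most $2\delta$. So conditioned on any weight $w$, it accepts $Y^*$ with probability at most $2\delta(n+1)=1/64$.

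Let $B:=\lfloor M/m\rfloor$, so that $B\ge2n$ and $B\ge M/(4n)$. Cut the first $Bm$ coordinates of $(\Gamma,y)$ into blocks $(\Gamma_b,y_b)$ of length $m$. Choose independent random permutations $\pi_1,\dots,\pi_B$ of $[n]$. Our adversary accepts $y$ if $D$ accepts $(\pi_b(\Gamma_b),y_b)$ for at least half of the indices $b$. We analyze it over a uniform $\Gamma$ and the permutations.

\begin{description}
\item[It rejects every output of $G_\Gamma$.] Fix $x$ of weight $w$ and let $y=G_\Gamma(x)$. The pairs $(\pi_b(\Gamma_b),y_b)$ are independent, and each is distributed as $Y^*$ conditioned on the weight $w$. At least half of them are accepted with probability at most $2^B64^{-B/2}=2^{-2B}$. So some output is accepted with probability at most $2^{n-2B}$.

\item[It accepts at least half of all strings.] Let $q_b$ be the probability, over a uniform $y_b$, that $D$ rejects $(\pi_b(\Gamma_b),y_b)$. The $q_b$ are independent and have mean at most $\delta$. So more than $B/8$ of them exceed $1/8$ with probability at most $2^B(8\delta)^{B/8}$, which is at most $2^{-2B}$ for large $n$. Outside this event $\sum_bq_b\le B/4$. Markov's inequality then shows that the adversary rejects at most half of all $y$.
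\end{description}

The total failure probability is at most $2^{n-2B}+2^{-2B}\le2^{-B}$. Fix the permutations by averaging. For all but a $2^{-M/(4n)}$ fraction of $\Gamma$, we get a circuit that breaks $\Range(G_\Gamma)$. Its size is $(sM)^{O(1)}$, which is at most $S$ when $C$ is large. This contradicts the hypothesis.
\end{proof}

\section{Learning Parity with Noise}

For LPN the union bound fails, because the noise has $\Omega(M)$ bits of entropy. We remove the dependence of the noise on $A$ in two steps.

For $f:\F_2^n\to[0,1]$, let $\mathcal P_f$ be the distribution of $(a,e)$, where $a\in\F_2^n$ is uniform and $e\sim\Ber(f(a))$. We write $\E f$ for the mean of $f$ on a uniform input.

\subsection{Subsampling Makes the Noise Oblivious}

\begin{lemma}\label{lem:oblivious}
For all $0<\mu<\eta<1/2$ and every sufficiently large constant $C$, the following holds whenever $M\ge Cm^3$. Let $(a_i,e_i)_{i\le M}$ be jointly distributed pairs in $\F_2^n\times\bits$. Suppose that $\sum_ie_i\le\mu M$ always holds, and that
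\[
H(a_1,\dots,a_M)\ge Mn-\Lambda,\qquad\text{where }\Lambda\le 2M/(Cm).
\]
Then $m$ of these pairs, drawn at random without replacement, are $0.1$-close to a mixture of distributions $\mathcal P_f^m$ with $\E f\le\eta$.
\end{lemma}
\begin{proof}
Permute the pairs at random. This does not decrease $H(a_1,\dots,a_M)$, so we may assume that the pairs $\xi_i:=(a_i,e_i)$ are exchangeable. Let $\tau\in(0,1)$ be a small constant depending on $\mu$ and $\eta$, and assume $C\ge8/\tau^2$. Let $J:=\lceil m/\tau\rceil$, so that $Jm/M\le2/(\tau Cm)\le\tau/4$. Define
\[
h_j:=H(\xi_{j+1}\mid\xi_{\le j}),\qquad g_j:=H(a_{j+1}\mid\xi_{\le j}).
\]
By exchangeability, $h_j$ is non-increasing. Also $g_j\le h_j\le n+1$.

\paragraph{The next row is almost uniform.} By exchangeability and subadditivity,
\[
(M-j)g_j\ \ge\ H(a_{j+1},\dots,a_M\mid\xi_{\le j})\ \ge\ Mn-\Lambda-j(n+1).
\]
Therefore, for all $j\le Jm$,
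\begin{equation}\label{eq:g}
n-g_j\ \le\ \frac{\Lambda+j}{M-j}\ \le\ \frac{8}{\tau Cm}\ \le\ \frac{\tau}{m}.
\end{equation}

\paragraph{The next $m$ pairs are almost independent.} By~\eqref{eq:g} we have $h_0-h_{Jm}\le2$. So some $j\in\{0,m,\dots,(J-1)m\}$ satisfies $h_j-h_{j+m}\le2/J\le2\tau/m$. Fix this $j$. For a value $z$ of $\xi_{\le j}$, let
\[
f_z(a):=\Pr[e_{j+1}=1\mid a_{j+1}=a,\ \xi_{\le j}=z],
\]
and set $f_z(a):=0$ when the condition has probability zero. Let $\mathcal Q_z$ be the distribution of $(\xi_{j+1},\dots,\xi_{j+m})$ given $z$. For each $i>j$, the expectation of $-\log\mathcal P_{f_z}(\xi_i)$, taken over $z$ and $\xi_i$, equals $n+h_j-g_j$. Moreover $\E_zH(\mathcal Q_z)\ge mh_{j+m}$ by the chain rule. Hence
\[
\E_z\,\KL\bigl(\mathcal Q_z\,\|\,\mathcal P_{f_z}^m\bigr)\ \le\ m(n-g_j)+m(h_j-h_{j+m})\ \le\ 3\tau.
\]
By Pinsker's and Jensen's inequalities, $(\xi_{j+1},\dots,\xi_{j+m})$ is $\sqrt{3\tau}$-close to the mixture $\E_z\mathcal P_{f_z}^m$. By exchangeability, this tuple has the distribution of the subsample in the statement.

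\paragraph{The noise rate is preserved.} Given $z$, the last $M-j$ pairs are exchangeable. So for small $\tau$,
\[
\Pr[e_{j+1}=1\mid z]\le\frac{\mu M}{M-j}\le\frac{\mu+\eta}2.
\]
This probability differs from $\E f_z$ by at most the distance of $a_{j+1}$, given $z$, from uniform. By~\eqref{eq:g} that distance is at most $\sqrt\tau$ on average. Therefore $\Pr_z[\E f_z>\eta]\le2\sqrt\tau/(\eta-\mu)$. Replace $f_z$ by the zero function for these $z$. The total distance is at most $\sqrt{3\tau}+2\sqrt\tau/(\eta-\mu)$, which is at most $0.1$ for small $\tau$.
\end{proof}

\subsection{From a Distinguisher to a Refuter}

\begin{proposition}\label{prop:refuter}
For all $0<\mu<\eta<1/2$ there is a constant $C$ such that the following holds whenever $M\ge Cm^3$. Let $D$ be a nondeterministic circuit of size $s$ with
\[
\Pr[D(U_{m(n+1)})=1]\ge1-\frac1{Cm^3},\qquad \Pr[D(\LPN_{n,m,\eta})=1]\le0.01.
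\]
Then there is a nondeterministic circuit $B(A,y)$ of size $\poly(s,n,M)$ such that $B(A,\cdot)$ breaks $R(A,\mu)$ for all but a $2^{-M/(Cm)}$ fraction of $A\in\F_2^{M\times n}$.
\end{proposition}
\begin{proof}
Let $L:=100m$, and let $2^r$ be the least power of two that is at least $L^2$. We first define a randomized test $T$ on $m$ samples $(a_i,b_i)\in\F_2^n\times\F_2$. Its coins are independent and consist of
\begin{itemize}
\item uniform $V\in\F_2^{n\times r}$, $x'\in\F_2^n$, and $\lambda_1,\dots,\lambda_m\in\F_2^r$;
\item bits $\nu_{i,j}\sim\Ber(j/L)$ for $i\le m$ and $0\le j\le L/2$.
\end{itemize}
For every \emph{hint} $(u,j)$ with $u\in\F_2^r$ and $0\le j\le L/2$, it forms the instance $(a_i',b_i')_{i\le m}$ given by
\[
a_i':=a_i+V\lambda_i,\qquad b_i':=b_i+\ip{\lambda_i}{u}+\ip{a_i'}{x'}+\nu_{i,j}.
\]
The test accepts if $D$ accepts all of these $O(m^3)$ instances. For fixed coins, $T$ is a nondeterministic circuit.

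\begin{claim}\label{claim:T}
\begin{enumerate}
\item $T$ accepts uniform samples with probability at least $0.99$.
\item For every $x\in\F_2^n$, replacing each $b_i$ by $b_i+\ip{a_i}{x}$ does not change the acceptance probability of $T$.
\item If $\E f\le\eta$, then $T$ accepts $\mathcal P_f^m$ with probability at most $0.025$.
\end{enumerate}
\end{claim}
\begin{proof}
For uniform samples, each instance is uniform. The first item follows by a union bound when $C$ is large.

For the second, note that $\ip{a_i}{x}=\ip{a_i'}{x}+\ip{\lambda_i}{V^{\top}x}$. So the replacement shifts $x'$ by $x$ and shifts $u$ by $V^\top x$. This preserves the distribution of the coins and permutes the hints.

For the third, let $\theta:=\E f$. Take the hint $u=0$ and $j=\lfloor\zeta L\rfloor$, where $\zeta:=(\eta-\theta)/(1-2\theta)\in[0,1/2)$. Given $V$, the pairs $(a_i',b_i)$ are independent samples of $\mathcal P_{f_V}$, where
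\[
f_V(a):=\E_{\lambda\in\F_2^r}f(a+V\lambda).
\]
For uniform $a$ and $V$, the $2^r$ points $a+V\lambda$ are uniform and pairwise independent. Hence $\E_{a,V}|f_V(a)-\theta|\le2^{-r/2}/2\le1/(200m)$. Given $V$ and $a_i'$, the bit $b_i+\nu_{i,j}$ equals $1$ with a probability that is within $|f_V(a_i')-\theta|+1/L$ of $\theta+\zeta(1-2\theta)=\eta$. Summing over $i$, the instance for this hint is $0.015$-close to $\LPN_{n,m,\eta}$, with secret $x'$. So $D$ accepts it with probability at most $0.025$.
\end{proof}

Let $p(A,y)$ be the probability that $T$ accepts $m$ rows of $(A,y)$ drawn at random without replacement. By Hoeffding's inequality and a union bound over $(A,y)$, there is a list of $O(Mn)$ outcomes of all these random choices that estimates every $p(A,y)$ to within $0.1$. Let $B$ accept if $T$ accepts for at least half of the list. Then $B$ is a nondeterministic circuit of the stated size. It accepts when $p\ge2/3$ and rejects when $p<1/3$.

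Let $\Lambda:=M/(Cm)+1\le 2M/(Cm)$. We show that each of the two requirements for breaking $R(A,\mu)$ fails for less than a $2^{-\Lambda}$ fraction of $A$.

\begin{description}
\item[$B(A,\cdot)$ rejects all of $R(A,\mu)$.] Let $\mathcal B$ be the set of $A$ such that $p(A,y)\ge1/3$ for some $y\in R(A,\mu)$. By Claim~\ref{claim:T}(2), each $A\in\mathcal B$ has a vector $e(A)$ of weight at most $\mu M$ with $p(A,e(A))\ge1/3$. Suppose that $\mathcal B$ has density at least $2^{-\Lambda}$, and draw $A$ uniformly from it. Lemma~\ref{lem:oblivious} applies to the rows of $(A,e(A))$. With Claim~\ref{claim:T}(3) it gives $\E\,p(A,e(A))\le0.125$, a contradiction.

\item[$B(A,\cdot)$ accepts at least half of all strings.] Let $\mathcal B'$ be the set of $A$ with $\E_y\,p(A,y)<0.85$. Suppose that $\mathcal B'$ has density at least $2^{-\Lambda}$. Draw $A$ uniformly from it and permute its rows at random. The rows are now exchangeable, so the first $m$ of them have entropy at least $(m/M)(Mn-\Lambda)\ge mn-2/C$. For large $C$ they are therefore $0.1$-close to uniform. Claim~\ref{claim:T}(1) gives $\E_{A,y}\,p(A,y)\ge0.89$, a contradiction. For $A\notin\mathcal B'$, Markov's inequality gives $\Pr_y[p(A,y)<2/3]\le0.45$.
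\end{description}

The two exceptional sets together have density less than $2^{1-\Lambda}=2^{-M/(Cm)}$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix constants $\mu<\eta<\eta'<1/2$ with $\eta$ a dyadic rational. Let $m:=\kappa n$, where $\kappa$ is an integer with $\kappa(1-H_2(\eta'))\ge2$. Let $C_1$ be the constant of Proposition~\ref{prop:refuter}, and let $\delta:=1/(C_1m^3)$.

Let $Y$ be $\LPN_{n,m,\eta}$, modified so that the noise vector is reset to zero when its weight exceeds $\eta'm$. Then $Y$ has a sampler of size $\poly(n)$ and is $2^{-\Omega(n)}$-close to $\LPN_{n,m,\eta}$. With $N:=m(n+1)$, for large $n$ we have
\[
|\Supp(Y)|\le2^{mn+n+H_2(\eta')m}\le2^{N-n}\le\delta^22^N/8.
\]
Let $G$ be the generator of Theorem~\ref{thm:amp} for $Y$, with $\lambda=n$. It has size $\poly(n)$.

Let $s:=\min\{2^n,S^{1/C}/M\}$. We may assume $s\ge1$. If $G$ does not have super-hardness at least $s$, then a circuit of size $(sn)^{O(1)}$ $\delta$-separates $U_N$ from $Y$. For large $n$, this circuit satisfies the hypotheses of Proposition~\ref{prop:refuter}. Take $C\ge C_1\kappa^3$, so that $M\ge C_1m^3$ and $C_1m\le Cn$. Then $R(A,\mu)$ is broken in size $(sM)^{O(1)}$ for all but a $2^{-M/(Cn)}$ fraction of $A$. For large $C$ this size is at most $S$, which contradicts the hypothesis.
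\end{proof}

\begin{corollary}[One Matrix Suffices]\label{cor:single}
Let $\mu$ be rational, $n$ sufficiently large, and $S\le2^n$. The conclusion of Theorem~\ref{thm:main} holds if $R(A,\mu)$ is $S$-demi-hard for a single $A\in\F_2^{M\times n}$ of Kolmogorov complexity at least $Mn-M/(2Cn)$.
\end{corollary}
\begin{proof}
The set $\mathcal H$ of matrices for which $R(A,\mu)$ is $S$-demi-hard is computable from $(n,M,S)$. So each of its members has complexity at most $\log|\mathcal H|+O(n+\log M)$. Since $M\ge Cn^3$, the error term is less than $M/(2Cn)$ for large $n$. Hence $\mathcal H$ has density more than $2^{-M/(Cn)}$.
\end{proof}

\subsection{Demi-Hardness and Super-Hardness of LPN Are Equivalent}

Proposition~\ref{prop:refuter} produces one circuit that takes $A$ as an input. For adversaries of this form, the implication can be reversed.

\begin{theorem}\label{thm:equiv}
The following are equivalent.
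\begin{enumerate}
\item There is a constant $\eta\in(0,1/2)$ such that, for all polynomials $m,s$ and all large $n$, we have $U_{m(n+1)}\preceq_{s,1/s}\LPN_{n,m,\eta}$.
\item There is a constant $\mu\in(0,1/2)$ such that, for all polynomials $M\ge n$ and $S$ and all large $n$, no nondeterministic circuit $B(A,y)$ of size $S$ breaks $R(A,\mu)$ for a $0.9$ fraction of $A\in\F_2^{M\times n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Take any $\mu\in(\eta,1/2)$. A circuit $B$ as in (2) accepts a uniform pair $(A,y)$ with probability at least $0.45$. It accepts $\LPN_{n,M,\eta}$ with probability at most $0.1+o(1)$, since the noise has weight at most $\mu M$ with probability $1-o(1)$. This contradicts (1).

$(2)\Rightarrow(1)$. Take any $\eta\in(\mu,1/2)$. Suppose that, for infinitely many $n$, a circuit $D_0$ of size $s$ accepts uniform inputs with probability more than $1/s$ above its acceptance probability on $\LPN_{n,m_0,\eta}$. Here $s$ and $m_0$ are polynomials.

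Split $m:=km_0$ samples into $k:=ns^2$ blocks. Add $\ip{a_i}{x_b}$ to the labels in block $b$, for independent uniform $x_1,\dots,x_k$. This maps uniform samples to independent uniform blocks, and maps $\LPN_{n,m,\eta}$ to $k$ independent copies of $\LPN_{n,m_0,\eta}$. Accept if the fraction of blocks accepted by $D_0$ is at least the midpoint of its two acceptance probabilities. By Hoeffding's inequality both error probabilities are $2^{-\Omega(n)}$. Fix the $x_b$ so that the sum of the errors stays $2^{-\Omega(n)}$. Proposition~\ref{prop:refuter}, with a sufficiently large polynomial $M$, now contradicts (2).
\end{proof}

\begin{remark}
All proofs so far remain valid if every circuit is deterministic. Super-hardness then becomes ordinary pseudorandomness. So the hardness of deterministically \emph{refuting} either family, in the sense of Theorems~\ref{thm:main} and~\ref{thm:gold}, implies pseudorandom generators and one-way functions.
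\end{remark}

\section{The Natural Proofs Barrier}

Say that the \emph{subexponential hypothesis} holds if the hypothesis of Theorem~\ref{thm:main} or of Theorem~\ref{thm:gold} holds for all sufficiently large powers of two $n$, with $M=\poly(n)$ and $S=2^{n^{\Omega(1)}}$. The step from super-bits to the next corollary is Rudich's~\cite{Rud97}. We include it to record the parameters.

\begin{corollary}[Rudich's Conjecture]\label{cor:rudich}
Under the subexponential hypothesis, there is a constant $c$ such that the following holds for all large $\nu$. Every nondeterministic circuit of size $2^{\nu^2}$ that accepts more than a $2^{-\nu^2}$ fraction of the $2^\nu$-bit truth tables accepts a function of circuit size at most $\nu^c$. In particular, $\TT_{\nu,\nu^c}$ is a demi-bits generator, and there are no $\NP/\poly$-natural properties useful against $\Ppoly$.
\end{corollary}
\begin{proof}
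Choose a power of two $n=\poly(\nu)$ so large that our theorems give a generator of size $\poly(\nu)$ and super-hardness at least $2^{\nu^3}$. Dropping output bits, we may assume that it is $G:\bits^\ell\to\bits^{\ell+1}$. Iterate $G$ to double its seed length, and apply the tree construction of~\cite{GGM86} to depth $\nu$. This gives a distribution $\mathcal F$ over truth tables of functions with circuit size $\nu^c$, for a constant $c$.

The standard hybrid argument passes from $U_{2^\nu}$ to $\mathcal F$ in at most $\ell2^\nu$ steps. Each step goes from $F(U_{\ell+1})$ to $F(G(U_\ell))$, for some randomized circuit $F$ of size $2^\nu\poly(\nu)$. All steps go in the same direction, so Fact~\ref{fact:hybrid} gives $U_{2^\nu}\preceq_{2^{\nu^2},\,2^{-\nu^2}}\mathcal F$ for large $\nu$. A circuit as in the statement therefore accepts $\mathcal F$ with positive probability.
\end{proof}

We close by combining this with the main theorem of~\cite{LRZ26}. Call a proof system \emph{well-behaved} if adding clauses to a CNF increases the length of its shortest refutation at most polynomially. We use an encoding of ``$y\notin\Range(G)$'' in which deleting output bits only deletes clauses. The theorem in~\cite[Section~4.3]{LRZ26} then gives the following. Suppose that $G:\bits^{n'}\to\bits^N$, and that a well-behaved system has short proofs of ``$y\notin\Range(G)$'' for less than half of all $y$. Let $n'<L<N/10$. Then, with probability at least $1-4L/N$ over a set $I$ of $L$ output bits, the system has no short proof of ``$z\notin\Range(G|_I)$'' for any $z\in\bits^I$. The two length bounds are polynomially related.

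\begin{corollary}[Lower Bounds on a Random Domain Are Hard to Prove]\label{cor:partial}
Assume the subexponential hypothesis, and let $c$ be as in Corollary~\ref{cor:rudich}. Fix a well-behaved proof system $\mathcal P$ and a constant $d$. Let $\nu$ be large and $\nu^{c+1}\le L<2^\nu/10$. With probability at least $1-4L/2^\nu$ over a random domain $I\subseteq\bits^\nu$ of size $L$, the following holds. For no function $f:I\to\bits$ does $\mathcal P$ have a proof of length $2^{d\nu}$ that $f$ requires circuits of size greater than $\nu^c$.
\end{corollary}
\begin{proof}
For any constant $d'$, the truth tables $y$ for which $\mathcal P$ proves ``$y\notin\Range(\TT_{\nu,\nu^c})$'' in length $2^{d'\nu}$ are recognized by a nondeterministic circuit of size $2^{O(\nu)}$. By soundness, this circuit accepts no function of circuit size $\nu^c$. By Corollary~\ref{cor:rudich}, it accepts less than half of all truth tables. The seed length of $\TT_{\nu,\nu^c}$ is $O(\nu^c\log\nu)<L$, so the theorem quoted above applies.
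\end{proof}

\end{document}
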